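\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\mathbf s}
\newcommand{\D}{\mathfrak D}
\newcommand{\p}{\mathfrak p}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title[Generalized cluster monomials are positive theta functions]{A short proof that generalized cluster monomials are positive theta functions}
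\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mou's theorem that the cluster monomials of a generalized cluster algebra with factorized exchange polynomials are theta functions and have positive Laurent expansions. We assume only the existence and uniqueness statement that defines the scattering diagram. The positivity of walls, their behavior under mutation and the consistency of theta functions are each obtained by following a single coefficient along a ray. The Laurent phenomenon comes out as a consequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generalized cluster algebras of Chekhov and Shapiro \cite{CS} have exchange polynomials of arbitrary degree. Mou \cite{Mou} wrote these polynomials as products of binomials, with one coefficient $p_{i,j}$ for each factor. Extending the work of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, he attached a scattering diagram $\D_\s$ to the resulting algebra $\mathscr A^{\mathrm{prin}}(\s)$ with principal coefficients. This paper is a short proof of his main theorem, for all skew-symmetrizable exchange matrices and all degrees.

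\begin{theorem}[Theorem \ref{thm:main}; {\cite[Theorem 1.3]{Mou}}]\label{thm:intro}
Let $m$ be an integral point of a cluster chamber of $\D_\s$ and let $Q$ be a general point of the positive chamber. Then $\vartheta_{Q,m}$ is the cluster monomial of $\mathscr A^{\mathrm{prin}}(\s)$ with $g$-vector $m$, and it belongs to $\N[x_i^{\pm1},p_{i,j}]$.
\end{theorem}

\subsection{Following a coefficient along a ray}
The proof in \cite{Mou} imports three substantial results:
\begin{enumerate}
\item the order-by-order construction of a positive diagram \cite[Appendix C]{GHKK};
\item the existence and uniqueness of diagrams with a slab \cite[Theorem 1.28]{GHKK};
\item the consistency of theta functions, proved by deforming broken lines \cite[Section 4]{CPS}.
\end{enumerate}
We use none of them. Instead we fix one monomial and watch its coefficient along a ray in the direction of its exponent. The value at infinity is known, and the jumps are controlled by induction on the degree. For a monomial in a wall-crossing function, this reduces positivity to sorting a word in rank two (Theorem \ref{thm:pos}), so no diagram has to be constructed or perturbed. The same ray shows that mutated walls have exponents in the mutated monoid (Lemma \ref{lem:support}), after which mutation invariance follows from ordinary uniqueness. For a monomial in a series transported across the walls, the jumps are the bends of broken lines, and this gives (3) (Proposition \ref{prop:transport}).

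The last step is also shorter. In \cite[Sections 7 and 8]{Mou}, theta functions are matched with cluster monomials using sign coherence, a recursion for $g$-vectors, the walls of the cluster complex and the Laurent phenomenon. We match them only up to a monomial in the $p_{i,j}$, which requires none of these, and remove that monomial by one tropical evaluation.

\subsection{Relations to other works}
The overall plan is that of \cite{GHKK}. The closest earlier simplification, for ordinary cluster algebras, is Nakanishi's \cite[Part III]{Nak}. He builds the diagram from the pentagon relation and uses that construction to shorten the proof of (2). Proposition \ref{prop:sort} is a form of his Ordering Lemma, and its mechanism, a change of lattice followed by the pentagon relation, goes back to \cite[Appendix C.3]{GHKK}. We claim only a compact induction for it. Our rays inside walls are the attractor flow lines of Kontsevich and Soibelman \cite{KS}. Reading the coefficient of a monomial near its own exponent is an idea from \cite[Section 6]{GHKK} and \cite{Man}. There it is applied once (3) is known, whereas we use it to prove (3). Proposition \ref{prop:lines} and the finiteness argument in Proposition \ref{prop:pullback} are adapted from \cite{GHKK}, and the normalization in Section \ref{sec:main} from \cite[Section 3]{FZ}.

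Cheung, Kelley and Musiker \cite{CKM} treat reciprocal exchange polynomials along the lines of \cite{GHKK}. Burcroff, Lee and Mou \cite{BLM} prove the stronger positivity in the coefficients of the unfactorized polynomials, by adding the combinatorics of tight gradings to that framework. We do not reprove their result. Generalized cluster algebras are also subquotients of ordinary ones \cite{RW,AN}, but a proof by that route would rest on ordinary positivity. Here the ordinary case is not assumed: it is the case $r_i=1$ of what we prove.

\section{Preliminaries}

This section recalls the definitions from \cite{Mou} that enter Theorem \ref{thm:intro}. We write $[a]_+=\max(a,0)$ and $\N=\Z_{\ge0}$.

\subsection{Generalized cluster algebras}
Fix a finite set $I$, positive integers $r_i$ for $i\in I$, and a skew-symmetrizable integer matrix $B=(b_{ij})$ such that $\beta_{ij}=b_{ij}/r_j$ is an integer. Let $\PP$ be the tropical semifield on generators $p_{i,j}$, where $i\in I$ and $1\le j\le r_i$. Its elements are Laurent monomials, and $\oplus$ takes the minimum of each exponent. Put $p^+=p/(1\oplus p)$ and $p^-=1/(1\oplus p)$.

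The mutation of a labeled seed $(\mathbf x,\mathbf p,B)$ in direction $k$ negates row and column $k$ of $B$, inverts each $p_{k,j}$, and keeps $x_i$ for $i\ne k$. The remaining rules are
\begin{gather}
\beta'_{ai}=\beta_{ai}+b_{ak}[\beta_{ki}]_++[-b_{ak}]_+\beta_{ki},\qquad
p'_{i,j}=p_{i,j}\prod_{l=1}^{r_k}p_{k,l}^{[\beta_{ki}]_+}(p_{k,l}^-)^{\beta_{ki}}\qquad(a,i\neq k),\label{eq:mut}\\
x_kx_k'=\prod_{l=1}^{r_k}\Big(p_{k,l}^+\prod_a x_a^{[\beta_{ak}]_+}+p_{k,l}^-\prod_a x_a^{[-\beta_{ak}]_+}\Big).\label{eq:exch}
\end{gather}
Start from independent variables $x_i$, the generators $p_{i,j}$ and $B$. Mutating along a finite sequence $v$ of indices gives the \emph{cluster variables} $x_{i;v}$ of $\mathscr A^{\mathrm{prin}}$. The \emph{cluster monomials} are the products $\prod_i x_{i;v}^{a_i}$ with $a_i\in\N$.

\subsection{Seeds and their mutations}
Let $N$ be a lattice of rank $|I|$ with dual $M$ and a skew-symmetric form $\omega\colon N\times N\to\Q$, and fix positive integers $d_i$. We write $L=M\oplus\PP$ additively. An element $u=(m,p)$ has monomial $z^u=pz^m$ and projection $\bar u=m$, and $\langle n,u\rangle$ means $\langle n,\bar u\rangle$.

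A \emph{seed} $\s$ consists of a basis $(e_i)$ of $N$ and a basis $(t_{i,j})$ of $\PP$ such that each $w_i=\omega(-,d_ie_i/r_i)$ lies in $M$. Its matrices are $\beta_{ij}=\langle e_i,w_j\rangle$ and $b_{ij}=r_j\beta_{ij}$. Every $B$ as above arises in this way. For the initial seed we take $t_{i,j}=p_{i,j}$ and identify $x_i=z^{e_i^*}$. The \emph{positive chamber} $\CC_\s^+\subset M_\R$ is the cone on which all $e_i$ are non-negative.

The elements $q_{i,j}=(w_i,t_{i,j})$ freely generate a monoid $P\subset L$, called $P^\oplus$ in \cite{Mou}. Let $P^+=P\setminus\{0\}$, and let the \emph{degree} $|q|$ be the sum of the coordinates of $q\in P$. Define an additive map $\nu\colon\Z P\to N_\Q$ by $\nu(q_{i,j})=d_ie_i/r_i$. Then $\bar q=\omega(-,\nu(q))$, so
\[
\{q,q'\}:=\langle\nu(q),q'\rangle=\omega(\nu(q),\nu(q'))
\]
is skew-symmetric. The \emph{normal} $n_q$ of $q\in P^+$ is the primitive vector of $N$ on the ray through $\nu(q)$. We put $f_i=\prod_j(1+z^{q_{i,j}})$.

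For $k\in I$, the mutated seed $\s'=\mu_k^+(\s)$ has $e_k'=-e_k$, $t'_{k,j}=t_{k,j}^{-1}$ and
\[
e_i'=e_i+[-b_{ik}]_+e_k,\qquad t'_{i,j}=t_{i,j}\prod_l t_{k,l}^{[\beta_{ki}]_+}\qquad(i\neq k).
\]
Primes will mark the objects attached to $\s'$. With $h(u)=\langle e_k,u\rangle$ and $q_k=\sum_jq_{k,j}$, define bijections of $L$ by
\[
T_-(u)=u,\qquad T_+(u)=u+h(u)q_k,\qquad T_k(u)=u+[h(u)]_+q_k .
\]
They preserve $h$ and descend to $M$ and $M_\R$. Since $d_ib_{ik}=-d_kb_{ki}$, we have
\begin{equation}\label{eq:qmut}
q'_{k,j}=-q_{k,j},\qquad q'_{i,j}=q_{i,j}+[\beta_{ki}]_+q_k=T_k(q_{i,j})\quad(i\ne k),\qquad \nu'=\nu .
\end{equation}
Pairing $e'_a$ with $q'_{i,j}$ shows that the matrix of $\s'$ is the mutation of that of $\s$. The skew-symmetry of $\omega$ gives $\langle\nu(T_\eps q),T_\eps u\rangle=\langle\nu(q),u\rangle$ for $\eps=\pm$. Finally $f_k'=z^{-q_k}f_k$, so, letting $T_\pm$ act on exponents,
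\begin{equation}\label{eq:key}
T_{-\eps}\big(z^uf_k^{|h(u)|}\big)=z^{T_\eps u}(f_k')^{|h(u)|}\qquad\text{whenever }\eps h(u)\ge0 .
\end{equation}

For a sequence $v=(k_1,\dots,k_l)$, let $\s_v$ be the seed obtained by mutating along $v$. Let $T_v=T_{k_l}\circ\dots\circ T_{k_1}$, each factor being formed from the seed reached so far. The \emph{cluster chambers} and \emph{$g$-vectors} are
\[
\CC_v^+=T_v^{-1}(\CC^+_{\s_v}),\qquad g_{i;v}=T_v^{-1}(e^*_{i;v})\in M.
\]

\subsection{Scattering diagrams}
For $q\in P^+$ and $c\in\Q$, define an automorphism of $\Q[L]\otimes_{\Q[P]}\Q[[P]]$ by
\[
E_q^c(z^u)=z^u(1+z^q)^{c\langle n_q,u\rangle}.
\]
The derivations $\partial_q\colon z^u\mapsto\langle\nu(q),u\rangle z^{u+q}$ satisfy $[\partial_q,\partial_{q'}]=\{q,q'\}\partial_{q+q'}$, and the $E_q^c$ lie in the pro-unipotent group of the Lie algebra they span. We write $\equiv_D$ for equality modulo degrees greater than $D$. Under $\equiv_D$, the $E_q$ with $|q|=D$ are central, and
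\begin{equation}\label{eq:top}
\prod_{|q|=D}E_q^{c_q}\quad\text{acts by}\quad z^u\mapsto z^u\Big(1+\sum_{|q|=D}c_q\langle n_q,u\rangle z^q\Big).
\end{equation}

A \emph{wall} with normal $n$ is a closed rational polyhedral cone $\mathfrak d$ spanning $n^\perp$, together with a series $f_{\mathfrak d}=1+\sum_{n_q=n}a_qz^q$. It is \emph{outgoing} if $\omega(-,n)\notin\mathfrak d$. A \emph{scattering diagram} is a collection of walls, only finitely many of which are non-trivial up to any given degree.

A point is \emph{general} in a rational subspace of $M_\R$ if it lies in no smaller rational subspace. For $\xi$ general in a rational hyperplane, let $f_\xi$ be the product of the functions of the walls through $\xi$. We identify equivalent diagrams, that is, those with the same $f_\xi$. Crossing at $\xi$ acts by $z^u\mapsto z^uf_\xi^{\langle n,u\rangle}$, where, as in \cite{GHKK}, $n$ is the primitive normal vector that is positive on the side being left. The \emph{path-ordered product} $\p_\gamma$ of a generic path $\gamma$ composes these crossings degree by degree, later ones on the left. The diagram is \emph{consistent} if $\p_\gamma$ depends only on the endpoints of $\gamma$.

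\begin{definition}[{\cite[Section 6.2]{Mou}}]\label{def:D}
$\D_\s$ is the unique consistent diagram obtained from the walls $(e_i^\perp,f_i)$, $i\in I$, by adding outgoing walls.
\end{definition}

Existence and uniqueness hold for any Lie algebra graded by the positive vectors of a lattice in which pieces of $\omega$-orthogonal degrees commute \cite[Section 2]{KS}, \cite[Theorem 1.21]{GHKK}. Here the grading is by $\nu$. This fact is needed to state Theorem \ref{thm:intro}, and it is the only result we quote. It also shows that extending the ground field $\Q$ changes nothing.

In any diagram there is a unique factorization
\[
f_\xi=\prod_{n_q=n}(1+z^q)^{c_q(\xi)},\qquad c_q(\xi)\in\Q,\quad \xi\text{ general in }n^\perp.
\]
Each function $c_q$ is constant on the maximal cones of some finite rational fan covering $n_q^\perp$, and any family of such functions defines a diagram. A wall with normal $n_q$ is outgoing exactly when it misses a neighborhood of $\bar q$. So $\D_\s$ is the unique consistent diagram satisfying
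\begin{equation}\label{eq:init}
c_q(\xi)=\begin{cases}1&\text{if }|q|=1,\\0&\text{if }|q|>1,\end{cases}\qquad\text{for all general }\xi\in n_q^\perp\text{ close enough to }\bar q .
\end{equation}

\section{Positivity of $\D_\s$}

\subsection{Ordered products}
Let $\Pi\subset N_\Q$ be a plane on which $\omega\neq0$, and let $P_\Pi=\{q\in P^+\mid n_q\in\Pi\}$. All normals lie in the strictly convex cone spanned by the $e_i$. So the relation $\{q,q'\}\le0$ is a total preorder on $P_\Pi$, and tied elements have the same normal and give commuting automorphisms. A product of powers of the $E_q$, $q\in P_\Pi$, is \emph{ordered} if $\{q,q'\}\le0$ whenever $E_q$ stands to the left of $E_{q'}$. By \eqref{eq:top} and induction on $D$, an ordered product known up to $\equiv_D$ determines the total exponent of each $E_q$ with $|q|\le D$.

A \emph{word} is a finite product $E_{\alpha_1}\cdots E_{\alpha_l}$ with \emph{letters} $\alpha_i\in P_\Pi$. Repetitions are allowed, but inverses are not.

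\begin{proposition}[cf. {\cite[Proposition C.13]{GHKK}, \cite[Part III, Section 5]{Nak}}]\label{prop:sort}
For every word $W$ and every $D$ there is an ordered word $W'\equiv_DW$. Each letter of $W'$ is either a letter of $W$, or a sum of letters of $W$ that do not all have the same normal.
\end{proposition}

\begin{proof}
\emph{Step 1: two letters.} If $\{q,q'\}>0$, there is an ordered factorization
\begin{equation}\label{eq:swap}
E_qE_{q'}=E_{q'}\Big(\prod_{a,b\ge1}E_{aq+bq'}^{c_{a,b}}\Big)E_q,\qquad c_{a,b}\in\Z .
\end{equation}
To see this, work in the group of the Lie algebra spanned by the $\partial_{aq+bq'}$, graded by $a+b$. Suppose integers $c_{a,b}$ with $a+b<l$ have been chosen so that the two sides agree in grades below $l$. In grade $l$ their ratio acts as in \eqref{eq:top}, with rational numbers $c_{a,b}$, $a+b=l$. These are integers, because every $E_\alpha^{\pm1}$ preserves series with integer coefficients and normals are primitive. They vanish for $a=0$, since both sides reduce to $E_{q'}$ when the terms with $a>0$ are discarded, and likewise for $b=0$. Inserting the corresponding factors gives agreement in grade $l$.

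\emph{Step 2: sorting.} Delete letters of degree greater than $D$ whenever they appear. While the word is not ordered, apply \eqref{eq:swap} to an adjacent pair in the wrong order. Provided the exponents $c_{a,b}$ that survive the deletion are non-negative, the result is again a word, and its letters are of the stated kind.

The process stops. Let $\iota_l$ count the pairs of letters, adjacent or not, that are in the wrong order and have total degree $l$. A move on a pair of total degree $l$ removes that inversion and creates only letters of degree at least $l$, whose inversions have total degree greater than $l$. Thus $(\iota_2,\dots,\iota_{2D})$ decreases lexicographically.

\emph{Step 3: signs.} It remains to show that $c_{a,b}\ge0$ for $a+b\le D$. We use induction on $D$, for all lattices, seeds and pairs at once. The case $D=1$ is empty.

Consider the seed with $N=\Z^2$, $\omega(e_1,e_2)=1$ and $d_i=r_i=1$. Write $\Q[[P]]=\Q[[X,Y]]$ for this seed. Its automorphisms $E_q$ act on this ring by
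\[
\mathsf E_{a,b}(X^iY^j)=X^iY^j(1+X^aY^b)^{(aj-bi)/\gcd(a,b)},
\]
and by \eqref{eq:top} this action still determines the exponents of an ordered product. We have the pentagon relation
\[
\mathsf E_{1,0}\mathsf E_{0,1}=\mathsf E_{0,1}\mathsf E_{1,1}\mathsf E_{1,0},
\]
since both sides send $X$ to $X/(1+Y+XY)$ and $Y$ to $Y(1+X)$. Any other pair in the wrong order has a letter of degree at least $2$. Only its exponents $c_{a,b}$ with $a+b<D$ survive the deletion, and these are non-negative by induction. So Step 2 sorts every word in the $\mathsf E_{a,b}$ up to $\equiv_D$.

Now take any pair $q,q'$ as in Step 1, and restrict \eqref{eq:swap} to power series in $X=z^q$ and $Y=z^{q'}$. The function $(i,j)\mapsto\langle n_{aq+bq'},iq+jq'\rangle$ is integer valued and is a positive multiple of $aj-bi$. Hence $E_{aq+bq'}$ restricts to $\mathsf E_{a,b}^{\kappa_{a,b}}$ for a positive integer $\kappa_{a,b}$. The left side of \eqref{eq:swap} becomes a word in the $\mathsf E_{a,b}$, and the right side becomes an ordered product with exponents $\kappa_{a,b}c_{a,b}$. Sorting the word shows that these exponents are non-negative for $a+b\le D$.
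\end{proof}

\subsection{Jumps along a ray}\label{sec:ray}
Fix $q\in P^+$ of degree $D$ and a general point $\xi$ of $n_q^\perp$. We follow the function $c_q$ of $\D_\s$ along the ray $\xi+\R_{\ge0}\bar q$. The ray lies in $n_q^\perp$, and all but countably many of its points are general there. Since $c_q$ is invariant under scaling, its value far out on the ray is given by \eqref{eq:init}. (If $\bar q=0$, then \eqref{eq:init} gives $c_q(\xi)$ itself.)

The value changes at finitely many points. Let $\eta$ be one of them and put $\Pi=\{n\in N_\Q\mid\langle n,\eta\rangle=0\}$. As $\eta$ is not general in $n_q^\perp$, we have $\dim\Pi\ge2$. An element of $\Pi$ that vanishes on $\bar q$ also vanishes on $\xi$, so it is a multiple of $n_q$. Therefore $\Pi$ is a plane on which $\omega\ne0$.

Take a small generic circle around $\eta$ in the plane $\{\eta+\omega(-,n)\mid n\in\Pi_\R\}$. Up to degree $D$ it meets only walls with normals in $\Pi$. For $\alpha\in P_\Pi$ it crosses $n_\alpha^\perp$ at two points $\eta\pm t\bar\alpha$ with $t>0$. Let $c_\alpha^\pm$ be the values of $c_\alpha$ there. Two arcs of the circle lead from the region where all these normals are positive to the region where all are negative. One arc contains the points with sign $+$ and the other those with sign $-$. On reaching $\eta\pm t\bar\alpha$, an arc has already crossed $n_{\alpha'}^\perp$ exactly when $\pm\{\alpha',\alpha\}<0$. So consistency gives
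\begin{equation}\label{eq:joint}
\prod^{\longleftarrow}_{\alpha}E_\alpha^{c_\alpha^+}\equiv_D\prod^{\longrightarrow}_{\alpha}E_\alpha^{c_\alpha^-}\qquad(\alpha\in P_\Pi,\ |\alpha|\le D),
\end{equation}
where the right side is ordered and the left side is in the reverse order.

\begin{theorem}[cf. {\cite[Section 6.7]{Mou}}]\label{thm:pos}
The following hold in $\D_\s$.
\begin{enumerate}
\item Every $c_q(\xi)$ is a non-negative integer.
\item At a point $\eta$ where $c_q$ changes, $q$ is a sum of elements $\alpha\in P_\Pi$ with $|\alpha|<|q|$ and $c_\alpha^+\ne0$, not all having the same normal.
\item $f_\xi=f_k$ for every general $\xi\in e_k^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) by induction on $D=|q|$. The factors of degree less than $D$ on the left of \eqref{eq:joint} form a word $W$, and those of degree $D$ are central. Hence $c_q^--c_q^+$ is the number of occurrences of $q$ in the word $W'$ of Proposition \ref{prop:sort}. This proves (2). It also shows that $c_q$, which is $0$ or $1$ far out on the ray, grows by integers as we return to $\xi$. This proves (1).

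If $n_q=e_k$, then every summand of $q$ in $P^+$ has normal $e_k$. By (2), $c_q$ does not change along the ray, and (3) follows from \eqref{eq:init}.
\end{proof}

\section{Mutation invariance of $\D_\s$}

Fix $k\in I$ and $\s'=\mu_k^+(\s)$. By Theorem \ref{thm:pos}(3), crossing $e_k^\perp$ from $h>0$ to $h<0$ always acts by
\[
\p_k(z^u)=z^uf_k^{h(u)} .
\]
The main point is that the mutated walls have exponents in $P'$.

\begin{lemma}\label{lem:support}
If $c_q(\xi)\neq0$ and $\eps h(\xi)>0$, then $T_\eps q\in P'$.
\end{lemma}

\begin{proof}
Both $T_+q$ and $T_-q$ lie in $T_kq-\N q_k$, and $-q_k\in P'$. So $T_kq\in P'$ implies the conclusion for either sign.

We use induction on $D=|q|$. If $D=1$, then $q=q_{i,j}$ with $i\ne k$, and $T_kq\in P'$ by \eqref{eq:qmut}. If $D>1$, the ray of Section \ref{sec:ray} contains a point $\eta$ with $c_q^-\neq0$ and $c_q^+=0$.

\textbf{Case 1:} $h(\eta)$ is non-zero, of sign $\delta$. Theorem \ref{thm:pos}(2) and induction give $T_\delta q\in P'$. If $\delta=\eps$ we are done. Otherwise the ray has crossed $e_k^\perp$, so $\delta h(q)>0$ and $T_kq=T_\delta q\in P'$.

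\textbf{Case 2:} $h(\eta)=0$. Put $\delta=-\eps$, so that $\delta h(q)>0$. The vector $e_k\in\Pi$ spans an edge of the cone containing all normals. So the other normals in $\Pi$ lie on one side of $\R e_k$, and $\delta h(\alpha)>0$ for every $\alpha\in P_\Pi$ with $n_\alpha\neq e_k$. For such $\alpha$ of degree less than $D$, induction gives
\begin{equation}\label{eq:ind}
c_\alpha^+\ne0\ \Rightarrow\ T_\delta\alpha\in P',\qquad c_\alpha^-\ne0\ \Rightarrow\ T_\eps\alpha\in P'.
\end{equation}
Let $A^+$ and $A^-$ be the left and right sides of \eqref{eq:joint} with the factors of normal $e_k$ removed. Then \eqref{eq:joint} reads $A^-\equiv_D\p_k^{\delta}A^+\p_k^{-\delta}$. Take $u=q_{k,1}$, so that $h(u)=0$ and $\langle n_q,u\rangle\ne0$. We get
\[
A^-(z^u)\equiv_D\p_k^\delta A^+(z^u).
\]

If $q$ is a sum of elements $\alpha$ of smaller degree occurring in $A^-$, we are done by \eqref{eq:ind}. If not, $z^{u+q}$ has coefficient $c_q^-\langle n_q,u\rangle\ne0$ on the left. Comparing with the right, $z^q$ occurs in $\p_k^\delta(z^\sigma)=z^\sigma f_k^{|h(\sigma)|}$ for some sum $\sigma$ of elements $\alpha$ occurring in $A^+$. These have degree less than $D$, because $q-\sigma\in P$ and $c_q^+=0$. So $T_\delta\sigma\in P'$ by \eqref{eq:ind}, and \eqref{eq:key} gives $T_\eps q\in T_\delta\sigma+P'\subset P'$.
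\end{proof}

\begin{theorem}[cf. {\cite[Theorem 1.24]{GHKK}, \cite[Theorem 1.1]{Mou}}]\label{thm:mut}
If $\xi$ is general in a rational hyperplane and $\eps h(\xi)>0$, then the function of $\D_{\s'}$ at $T_\eps\xi$ is $T_\eps(f_\xi)$.
\end{theorem}

\begin{proof}
Attach $T_\eps(f_\xi)$ to each such point $T_\eps\xi$, and attach $f_k'$ to $e_k^\perp$. By Lemma \ref{lem:support} this defines a scattering diagram $\D'$ for $\s'$. We check that it satisfies \eqref{eq:init} and is consistent.

Condition \eqref{eq:init} is clear on $e_k^\perp$. Let $q'\in(P')^+$ have another normal, and let $\xi'$ be close to $\bar q'$ with $\eps h(\xi')>0$. Then $\eps h(q')\ge0$, so $q=T_\eps^{-1}q'$ equals $T_k^{-1}q'$, and $T_\eps^{-1}\xi'$ is close to $\bar q$. Thus the exponent of $1+z^{q'}$ at $\xi'$ is $1$ if $q$ is some $q_{i,j}$, and $0$ otherwise. By \eqref{eq:qmut}, this is \eqref{eq:init} for $\s'$.

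For consistency we need a ring in which both diagrams can be compared. Let
\[
S=\Q\big[z^{\pm q_{k,1}},\dots,z^{\pm q_{k,r_k}},f_k^{-1}\big]\big[\big[\,z^{q_{i,j}}\mid i\neq k\,\big]\big].
\]
It is preserved by $T_\pm$ and is unchanged when $\s$ is replaced by $\s'$. Once the coordinates of $q\in P$ along the $q_{i,j}$ with $i\ne k$ are fixed, the condition $T_\eps q\in P'$ bounds the others. So, by Lemma \ref{lem:support}, both diagrams are finite to each order in $S$, and their path-ordered products send $z^u$ into $z^uS$. The usual products are recovered by expanding $f_k^{-1}$ in the $z^{q_{k,j}}$ for $\D_\s$, and in the $z^{-q_{k,j}}$ for $\D'$. Both expansions are injective, so consistency can be tested over $S$.

Inside the half space $\eps h>0$, the crossings of $\D'$ are those of $\D_\s$ conjugated by $T_\eps$. From $h>0$ to $h<0$, the crossing of $\D'$ is $z^u\mapsto z^u(f_k')^{h(u)}$, which equals $T_-\p_kT_+^{-1}$. Hence for a loop $\gamma$ based in $h<0$, the product of $\D'$ along $T_k\circ\gamma$ telescopes to the product of $\D_\s$ along $\gamma$, which is the identity.
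\end{proof}

\section{Broken lines and theta functions}

\begin{definition}[{\cite[Section 3]{GHKK}, \cite[Section 8.3]{Mou}}]
Let $u\in L$ with $\bar u\neq0$, and let $Q$ be general in $M_\R$. A \emph{broken line} for $u$ with endpoint $Q$ is a continuous path $\gamma\colon(-\infty,0]\to M_\R$ with $\gamma(0)=Q$, divided into finitely many segments. Each segment has a label $cz^\ell$ and velocity $-\bar\ell$, and the first label is $z^u$. Consecutive segments meet at a \emph{bend}, a general point $\xi$ of a hyperplane $n^\perp$ with $n\in N$ primitive. There the label $cz^\ell$ is replaced by another term of $cz^\ell f_\xi^{|\langle n,\ell\rangle|}$. The \emph{theta function} $\vartheta_{Q,u}=\vartheta^\s_{Q,u}$ is the sum of the last labels of these broken lines. For $\bar u=0$ it is $z^u$.
\end{definition}

A line with rational direction through a general point meets rational hyperplanes only in their general points. A line through a general point of a rational hyperplane, transverse to it, has only countably many points that are not general in $M_\R$. Tracing back from $Q$, we see that broken lines automatically avoid all rational subspaces of codimension two. We write $[z^\ell]F$ for the coefficient of $z^\ell$ in $F$.

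\begin{proposition}[cf. {\cite[Theorem 3.5]{GHKK}}]\label{prop:transport}
We have $\vartheta_{Q,u}\in z^u\N[[P]]$, and $z^u$ has coefficient $1$. If $\gamma$ is a generic path between general points $Q$ and $Q'$, then $\vartheta_{Q',u}=\p_\gamma(\vartheta_{Q,u})$.
\end{proposition}

\begin{proof}
We may assume $\bar u\ne0$. Place a series $F\in z^u\Q[[P]]$ at a fixed general point, and let $F_Q$ be its transport to $Q$ by path-ordered products. For $\ell\in u+P$ put
\[
\lambda_\ell(F)=[z^\ell]F_Q\qquad\text{for general $Q$ close to }\bar\ell .
\]
This does not depend on $Q$. Indeed, only finitely many walls affect this coefficient. Those meeting a small ball around $\bar\ell$ have $\langle n,\ell\rangle=0$, and crossing such a wall leaves the coefficient of $z^\ell$ unchanged. Moreover $\lambda_\ell(F)$ is $[z^\ell]F$ plus a linear combination of the $[z^{\ell'}]F$ with $|\ell'-u|<|\ell-u|$. So there is a unique $F$ with $\lambda_\ell(F)=\delta_{\ell,u}$ for all $\ell$.

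We show by induction on $|\ell-u|$ that, for every general $Q$, finitely many broken lines end at $Q$ with exponent $\ell$, and that their coefficients add up to $[z^\ell]F_Q$. If $\bar\ell=0$ there are none, and $[z^\ell]F_Q=\lambda_\ell(F)=0$ because $Q$ can be scaled towards the origin.

Otherwise, travel along the ray $Q+\R_{\ge0}\bar\ell$ from infinity to $Q$. The coefficient of $z^\ell$ starts at $\lambda_\ell(F)=\delta_{\ell,u}$, which accounts for the line without bends. It can change at finitely many points. At such a point $\xi\in n^\perp$ it increases by
\[
\sum_{\ell'\ne\ell}[z^{\ell'}]F_{\xi^+}\cdot[z^{\ell-\ell'}]f_\xi^{|\langle n,\ell\rangle|},
\]
where $\xi^+$ is any general point near $\xi$ on the side being left. In a non-zero term we have $\langle n,\ell'\rangle=\langle n,\ell\rangle$, so for that term we may take $\xi^+=\xi+t\bar\ell'$ with $t>0$ small. By induction, $[z^{\ell'}]F_{\xi^+}$ is then the total coefficient of the broken lines arriving at $\xi$ with exponent $\ell'$. So the increase is the contribution of the broken lines whose last bend is at $\xi$. This completes the induction.

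Thus $\vartheta_{Q,u}=F_Q$ for all $Q$, which gives the second assertion. The coefficients lie in $\N$ by Theorem \ref{thm:pos}(1).
\end{proof}

\begin{proposition}[cf. {\cite[Propositions 3.6 and 3.8]{GHKK}}]\label{prop:lines}
Let $Q$ be general and $u\in L$.
\begin{enumerate}
\item If $\eps h(Q)>0$, then $\vartheta^{\s'}_{T_kQ,T_ku}=T_\eps(\vartheta^\s_{Q,u})$ term by term.
\item If $Q$ and $\bar u$ lie in $\CC_\s^+$, then $\vartheta_{Q,u}=z^u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are clear if $\bar u=0$.

(1) Cut a broken line wherever it crosses $e_k^\perp$, and apply $T_\delta$ to the pieces in $\delta h>0$ and to their labels. Away from $e_k^\perp$, the bending rules of the two diagrams correspond by Theorem \ref{thm:mut}. A piece reaching $e_k^\perp$ from the side $\delta h>0$ has an exponent $\ell$ with $\delta h(\ell)>0$, so \eqref{eq:key} matches its possible continuations in the two diagrams. If the unbounded piece lies in $\delta h>0$, then $\delta h(u)\ge0$, so its new exponent is $T_ku$. This gives a bijection of broken lines, whose inverse is defined by the maps $T_\delta^{-1}$.

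(2) Let $u+q(t)$ be the exponent of a broken line $\gamma$ at time $t$. The function $\langle\nu(q(t)),\gamma(t)\rangle$ vanishes on the first segment. It is continuous, because at a bend $\nu(q(t))$ changes by a normal vector of the wall. On each segment its derivative is $-\langle\nu(q(t)),u\rangle\le0$. Hence $\langle\nu(q(0)),Q\rangle\le0$. As $Q$ is interior to $\CC_\s^+$, this forces $q(0)=0$, so $\gamma$ has no bends.
\end{proof}

\section{Cluster monomials as theta functions}\label{sec:main}

Regard $\p_k$ as an automorphism of the fraction field of $\Q[L]$. For $v=(k_1,\dots,k_l)$ put $\Phi_v=\p_{k_1}^{-1}\circ\dots\circ\p_{k_l}^{-1}$, where $\p_{k_a}$ is formed from the seed reached after $a-1$ mutations. This automorphism fixes $\PP$.

\begin{proposition}\label{prop:pullback}
Let $\s$ be any seed, let $Q\in\CC_\s^+$ be general, and let $u\in L$ with $\bar u\in\CC_v^+$. Then $\vartheta_{Q,u}$ is a Laurent polynomial, equal to $\Phi_v(z^{T_vu})$.
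\end{proposition}

\begin{proof}
We use induction on the length of $v$. The empty sequence is Proposition \ref{prop:lines}(2). Let $v=(k,v')$ and $\s'=\mu_k^+(\s)$, and choose a general $Q'\in\CC^+_{\s'}$. Since $h(Q')<0$, Proposition \ref{prop:lines}(1) and the induction hypothesis for $\s'$ show that
\[
F:=\vartheta^\s_{Q',u}=\vartheta^{\s'}_{Q',T_ku}=\Phi_{v'}(z^{T_vu})
\]
is a Laurent polynomial.

No wall meets the interior of a positive chamber. By Theorem \ref{thm:mut}, $\D_\s$ and $\D_{\s'}$ agree on $h<0$, so $\D_\s$ is trivial in the interiors of both $\CC_\s^+$ and $\CC_{\s'}^+$. These cones share a facet in $e_k^\perp$. Proposition \ref{prop:transport} therefore gives $\vartheta_{Q,u}=\p_k^{-1}(F)$, which is the claimed formula.

In particular $f_k^a\vartheta_{Q,u}$ is a Laurent polynomial for large $a$. Both factors have non-negative coefficients and $f_k$ has constant term $1$, so every monomial of $\vartheta_{Q,u}$ occurs in this product. Hence there are only finitely many.
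\end{proof}

For a labeled seed $(\mathbf x,\mathbf p,B)$ put $\hat y_{i,j}=p_{i,j}\prod_ax_a^{\beta_{ai}}$. From now on $\s$ is the initial seed.

\begin{lemma}[cf. {\cite[Proposition 3.9]{FZ}}]\label{lem:compare}
For every $v$ we have $\Phi_v(z^{q_{i,j;v}})=\hat y_{i,j;v}$ and $\Phi_v(z^{e^*_{i;v}})\in\PP\cdot x_{i;v}$.
\end{lemma}

\begin{proof}
Both statements hold for the empty sequence, so it suffices to compare one mutation. The matrices on the two sides agree. Put $H=\prod_l(1+\hat y_{k,l})$. Rules \eqref{eq:mut} and \eqref{eq:exch} give $\hat y'_{k,j}=\hat y_{k,j}^{-1}$ and, for $i\ne k$,
\[
x_k'=\Big(\prod_lp^-_{k,l}\Big)\,x_k^{-1}\prod_ax_a^{[-b_{ak}]_+}\cdot H,\qquad
\hat y'_{i,j}=\hat y_{i,j}\Big(\prod_l\hat y_{k,l}\Big)^{[\beta_{ki}]_+}H^{-\beta_{ki}} .
\]
On the lattice side, $\p_k$ fixes $z^{q'_{k,j}}=z^{-q_{k,j}}$ and $z^{(e_i')^*}=z^{e_i^*}$ for $i\ne k$, while
\[
\p_k^{-1}\big(z^{(e_k')^*}\big)=z^{-e_k^*+\sum_a[-b_{ak}]_+e_a^*}f_k,\qquad
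\p_k^{-1}\big(z^{q'_{i,j}}\big)=z^{q_{i,j}+[\beta_{ki}]_+q_k}f_k^{-\beta_{ki}} .
\]
The two recursions differ only by the factor $\prod_lp_{k,l}^-\in\PP$ in $x_k'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q\in\CC_\s^+$ be general and let $m\in\CC_v^+\cap M$. Write $T_vm=\sum_ia_ie^*_{i;v}$ with $a_i\in\N$. Then $m=\sum_ia_ig_{i;v}$ and
\[
\vartheta_{Q,m}=\prod_ix_{i;v}^{a_i}\in z^m\big(1+\N[P^+]\big)\subset\N[x_i^{\pm1},p_{i,j}].
\]
\end{theorem}

\begin{proof}
We regard $m$ as $(m,1)\in M\oplus\PP$. Propositions \ref{prop:transport} and \ref{prop:pullback} show that $\vartheta_{Q,m}\in z^m(1+\N[P^+])$. Proposition \ref{prop:pullback} and Lemma \ref{lem:compare} show that $\vartheta_{Q,m}=p\prod_ix_{i;v}^{a_i}$ for some $p\in\PP$.

Let $\tau$ be the semifield homomorphism from subtraction-free rational functions in the initial $x_i$ and $p_{i,j}$ to $\PP$ with $\tau(x_i)=1$ and $\tau(p_{i,j})=p_{i,j}$. Since $p_{k,l}^+\oplus p_{k,l}^-=1$ in every labeled seed, \eqref{eq:exch} shows inductively that $\tau(x_{i;v})=1$. Also $\tau(\vartheta_{Q,m})=1$, because the term $z^m$ is present and no term has a negative power of any $p_{i,j}$. Hence $p=1$.

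In particular $x_{i;v}=\vartheta_{Q,g_{i;v}}$. Setting all $p_{i,j}=0$ in $\vartheta_{Q,m}=\prod_i\vartheta_{Q,g_{i;v}}^{a_i}$ gives $m=\sum_ia_ig_{i;v}$.
\end{proof}

\begin{remark}
The cluster monomial above is homogeneous of degree $m$ for the grading $\deg x_i=e_i^*$, $\deg p_{i,j}=-w_i$. So $m$ is also its $g$-vector in the sense of \cite{FZ}.
\end{remark}

\begin{remark}
The computation in Lemma \ref{lem:compare} is valid for coefficients in any semifield $\PP'$. It shows that each cluster variable over $\PP'$ is an element of $\PP'$ times the specialization of $\vartheta_{Q,g_{i;v}}$ at the initial coefficients. It therefore lies in $\N\PP'[x_i^{\pm1}]$, which is the positivity for arbitrary coefficients stated in \cite[Section 3.1]{Mou}.
\end{remark}

\begin{thebibliography}{GHKK18}

\bibitem[AN25]{AN} R. Akagi and T. Nakanishi, \emph{Relation between generalized and ordinary cluster algebras}, arXiv:2512.21062.

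\bibitem[BLM25]{BLM} A. Burcroff, K. Lee, and L. Mou, \emph{Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.

\bibitem[CKM21]{CKM} M.-W. Cheung, E. Kelley, and G. Musiker, \emph{Cluster scattering diagrams and theta functions for reciprocal generalized cluster algebras}, arXiv:2110.08157.

\bibitem[CPS24]{CPS} M. Carl, M. Pumperla, and B. Siebert, \emph{A tropical view on Landau--Ginzburg models}, Acta Math. Sin. (Engl. Ser.) \textbf{40} (2024), 329--382.

\bibitem[CS14]{CS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014), no.~10, 2746--2772.

\bibitem[FZ07]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GHKK18]{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

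\bibitem[KS14]{KS} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, Homological mirror symmetry and tropical geometry, Lect. Notes Unione Mat. Ital., vol.~15, Springer, 2014, pp.~197--308.

\bibitem[Man17]{Man} T. Mandel, \emph{Theta bases are atomic}, Compos. Math. \textbf{153} (2017), 1217--1219.

\bibitem[Mou21]{Mou} L. Mou, \emph{Scattering diagrams for generalized cluster algebras}, arXiv:2110.02416.

\bibitem[Nak23]{Nak} T. Nakanishi, \emph{Cluster algebras and scattering diagrams}, MSJ Memoirs, vol.~41, Mathematical Society of Japan, 2023. Part III: arXiv:2111.00800.

\bibitem[RW25]{RW} R. Ramos and D. Whiting, \emph{Generalized cluster algebras are subquotients of cluster algebras}, arXiv:2504.20931.

\end{thebibliography}

\end{document}
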